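\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact bounds on atomic and pair condensation\\ in a Bose gas with negative scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a homogeneous Bose gas with a hard core, a van der Waals tail and a negative scattering length, without using the ladder approximation. We prove that the condensate fraction is at most proportional to the density, uniformly down to zero temperature. The same holds for the condensed fraction of pairs if the potential has a single well or no bound state. We also prove that a dilute vapor has no off-diagonal long-range order of any kind, except possibly in a window of fugacities below saturation whose relative width vanishes with the vapor density. Both results extend to supersaturated vapors. For the metastable degenerate gas we show, within its classical field theory but to all orders in the interaction, that the pair susceptibility is bounded by the compressibility.
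\end{abstract}

\maketitle

\section{INTRODUCTION}

Trapped gases of lithium or rubidium with a negative scattering length $a$ support a condensate only as long as it contains a limited number of atoms \cite{exp}. The fate of a large homogeneous sample was considered before these experiments by Stoof \cite{stoof}. In the ladder approximation he found two continuous transitions, an Evans-Rashid transition \cite{evans} at which pairs condense, followed by Bose-Einstein condensation. Both lie beyond the spinodal line, and he concluded that neither takes place in the gas phase. The competition between pairing and collapse has since been reexamined with random-phase, variational and self-consistent T-matrix methods \cite{mueller,jeon,koetsier}. All these calculations sum selected diagrams for an effective interaction and leave out bound states of three or more atoms.

Exact results concern mostly repulsive potentials. For these there is no condensate at negative chemical potential \cite{ueltschi}, and there are upper bounds on the critical temperature and on the condensate fraction \cite{repulsive}. Recent preprints show that at sufficiently low temperature this fraction stays bounded away from zero as the density is lowered \cite{openai}. Much less is known in the presence of attraction. The cluster expansions of Ginibre \cite{ginibre} and of Poghosyan and Ueltschi \cite{pu} control the gas at low temperature only for fugacities below about $e^{-B_{cl}/k_BT}$. Here $B_{cl}$ is the classical binding energy per atom, which ignores zero-point motion. Seiringer \cite{seiringer} proved that $a<0$ forces some number of atoms to bind, but this does not by itself decide whether atoms or pairs condense.

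Our aim is to decide this for the full Hamiltonian. We consider spinless bosons with a radial potential $V(r)$ that is infinite for $r<r_C$ and obeys $|V(r)|\le {\rm const}/r^6$ otherwise. We use units in which $\hbar=m=k_B=r_C=1$ and assume $0<T\le 1/2$, which includes the ultracold regime. The bottom of the spectrum of $N$ atoms in free space is denoted by $E_N$. If $E_2<0$, we say that the potential has a {\it single well} when the distances at which $V(r)+1/(4r^2)<E_2$ form an interval. This holds for a hard core combined with a square well, a $-C_6/r^6$ tail or a Lennard-Jones potential, whatever the number of bound states.

We obtain three results. First, for every such potential with $a<0$ there is a density $n_*>0$, independent of the temperature, such that
\begin{equation}
\label{main1}
\frac{n_0}{n}\le\frac{n}{n_*}\;,\qquad \frac{n_{P0}}{n_P}\le\frac{n}{n_*}\;.
\end{equation}
Here $n_0$ is the condensate density, and $n_{P0}/n_P$ is the condensed fraction of the pairs of size $D$, for any $D$ above a fixed length. If there are two-body bound states, the second inequality assumes a single well. The first needs no such assumption.

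Second, in a dilute vapor the order parameters vanish exactly. Suppose that the density at some fugacity $z'\le1$ is at most $\nu\le1$, and put $B=1/T+\ln(1/\nu)$. If $B\nu\le c$, then all reduced density matrices decay exponentially away from the diagonal at every fugacity
\begin{equation}
\label{main2}
z\le z'\exp\left(-C\sqrt{B^3\nu}\right)\;.
\end{equation}
Here and below $C$ and $c$ are positive constants that depend only on the potential. In particular, $z'$ may be taken arbitrarily close to the saturation fugacity. Both results also hold in a supersaturated vapor. The third result is that, in the classical field theory of the degenerate gas, the ordering of the two instabilities found in Ref.~\cite{stoof} holds to all orders.

In Sec.~\ref{order} we bound the two order parameters in terms of the chemical potential. In Sec.~\ref{gas} we determine the chemical potential of the dilute gas, derive Eqs.~(\ref{main1}) and (\ref{main2}), and consider metastable states. Section~\ref{concl} summarizes what has been shown and what has not.

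\section{ORDER PARAMETERS}
\label{order}

We enclose the gas in a periodic cube of side $L$ and measure distances to the nearest image. The Hamiltonian and the equilibrium state are
\begin{equation}
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}V(\vec x_i-\vec x_j)\;,\qquad
\rho=\frac{e^{-\beta(H-\mu N)}}{Z}\;,
\end{equation}
with $\beta=1/T$ and $z=e^{\beta\mu}$. Because the cores do not overlap we have $N<2L^3$, and there is a constant $W$ such that
\begin{equation}
\label{W}
\sum_{j:\,|\vec x-\vec x_j|\ge\ell}|V(\vec x-\vec x_j)|\le\frac{W}{\ell^3}
\end{equation}
for every allowed configuration, every point $\vec x$ and every $\ell\ge1$.

We let $L\to\infty$ along a sequence for which the pressure $p=\lim T\ln Z/L^3$ exists for all $\mu$. Order parameters are defined as upper limits. The pressure is convex in $\mu$, and wherever it is differentiable $N/L^3$ converges in probability to $n=\partial p/\partial\mu$. We work at such values of $\mu$, so that a first-order transition is approached from either side.

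Two exact properties of $\rho$ are needed. The first is that its kernel in the position representation is nonnegative, by the Feynman-Kac formula. The second is the energy-entropy inequality \cite{fannes}. Let $A$ remove $k$ atoms, and put $n_A=\langle A^\dagger A\rangle$ and $c_A=\langle[A,A^\dagger]\rangle$. If $p_i$ are the eigenvalues of $\rho$, convexity of $x\ln x$ gives
\[
\beta\langle A^\dagger[H-\mu N,A]\rangle=\sum_{ij}|A_{ji}|^2p_i\ln\frac{p_i}{p_j}
\ge n_A\ln\frac{n_A}{n_A+c_A}\;,
\]
or equivalently
\begin{equation}
\label{kms}
\langle A^\dagger[H,A]\rangle\ge-k\mu\,n_A-Tn_A\ln\left(1+\frac{c_A}{n_A}\right)\;.
\end{equation}

To make the commutators well defined, we replace the core in this section by a finite barrier and keep the restriction $N<2L^3$. The restriction only reduces $\sum_{ij}|A_{ji}|^2p_j$, so Eq.~(\ref{kms}) remains true. Once an inequality involves only bounded observables, we raise the barrier to infinity at fixed $L$. The state then converges in trace norm to that of the hard-core gas.

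\subsection{Bose-Einstein condensation}

Let $a_0=L^{-3/2}\int d\vec x\,\psi(\vec x)$ and $N_0=\langle a_0^\dagger a_0\rangle$. The kinetic energy commutes with $a_0$, so
\begin{equation}
[H,a_0]=-L^{-3/2}\int d\vec x\,\sum_jV(\vec x-\vec x_j)\,\psi(\vec x)\;,
\end{equation}
where the sum runs over the remaining atoms. We denote the attractive part of the potential by $V_-=\max(-V,0)$ and define
\begin{equation}
\Phi(\vec x)=\sum_jV_-(\vec x-\vec x_j)\;,\qquad
b=L^{-3/2}\int d\vec x\,\Phi(\vec x)\psi(\vec x)\;.
\end{equation}
The operator $b-[H,a_0]$ has a nonnegative kernel, as do $a_0^\dagger$ and $\rho$. The entire repulsion, including the core, can therefore be dropped:
\begin{equation}
\label{drop}
\langle a_0^\dagger[H,a_0]\rangle\le\langle a_0^\dagger b\rangle\le\sqrt{N_0\langle b^\dagger b\rangle}\;.
\end{equation}

On an $N$-atom wave function $b$ acts as
$(b\Psi)(X)=\sqrt{N/L^3}\int d\vec x\,\Phi(\vec x)\Psi(\vec x,X)$.
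The Schwarz inequality in $\vec x$ gives
$\langle b^\dagger b\rangle\le L^{-3}\langle N\int d\vec x\,\Phi^2\rangle$.
In the hard-core limit $\Phi\le W$ by Eq.~(\ref{W}), so that
\begin{equation}
\label{Q}
\int d\vec x\,\Phi^2\le QN\;,\qquad Q\equiv W\int d\vec x\,V_-(\vec x)\;.
\end{equation}
We combine this with Eqs.~(\ref{kms}) and (\ref{drop}), using $c_A=1$ and $\ln(1+x)\le x$. For $\mu<0$ the result is
\[
|\mu|N_0-T\le\sqrt{QN_0\langle N^2\rangle/L^3}\;,
\]
and in the thermodynamic limit
\begin{equation}
\label{atom}
\frac{n_0}{n}\le\frac{Qn}{\mu^2}\;.
\end{equation}
Physically, a condensate atom is spread over the whole system, and it can only have a negative energy if it finds other atoms in a sufficient fraction of the volume. For $Q=0$ we recover the known result for repulsive potentials \cite{ueltschi}.

\subsection{Evans-Rashid transition}

A pair with separation $\vec r$ and zero total momentum is removed by
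$A(\vec r)=L^{-3/2}\int d\vec x\,\psi(\vec x+\vec r)\psi(\vec x)$.
We select pairs of size $D$ with the weight $\theta(\vec r)=e^{-r/D}$ and define
\begin{equation}
N_{P0}=\int d\vec r\,\theta^2(\vec r)\langle A^\dagger(\vec r)A(\vec r)\rangle\;,\qquad
N_P=\sum_{i\ne j}\theta^2(\vec x_i-\vec x_j)\;.
\end{equation}
The densities $n_{P0}$ and $n_P$ are the limits of $N_{P0}/L^3$ and $\langle N_P\rangle/L^3$ at fixed $D$. The Schwarz inequality gives $n_{P0}\le n_P$. In the language of broken symmetry $n_{P0}=\int d\vec r\,\theta^2|\langle\psi(\vec r)\psi(\vec 0)\rangle|^2$, so it detects both condensed molecules and the large overlapping pairs of the Evans-Rashid phase.

Let $h=-\nabla_r^2+V(\vec r)$ be the relative Hamiltonian. Integration over $\vec x$ removes the center-of-mass kinetic energy of the pair, and we find
\begin{equation}
\label{eom}
hA(\vec r)+[H,A(\vec r)]=-L^{-3/2}\int d\vec x\sum_j
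\left[V(\vec x-\vec x_j)+V(\vec x+\vec r-\vec x_j)\right]\psi(\vec x+\vec r)\psi(\vec x)\;.
\end{equation}
We multiply from the left by $\theta^2A^\dagger(\vec r)$, take the thermal average and integrate over $\vec r$. On the right-hand side positivity allows us to replace minus the sum by $\Phi(\vec x)+\Phi(\vec x+\vec r)$. The same two Schwarz inequalities as before then bound this side, in the hard-core limit, by
\begin{equation}
\label{rhs}
\sqrt{4QN_{P0}\langle NN_P\rangle/L^3}\;.
\end{equation}

For the left-hand side we introduce the Fourier components of $\theta A$,
\[
A_{\vec q}=L^{-3}\int d\vec x\,d\vec y\;\theta(\vec y-\vec x)\cos[\vec q\cdot(\vec y-\vec x)]\,\psi(\vec y)\psi(\vec x)\;.
\]
Their occupations $n_{\vec q}=\langle A_{\vec q}^\dagger A_{\vec q}\rangle$ add up to $N_{P0}$. The canonical commutation relations give
\begin{equation}
\langle[A_{\vec q},A_{\vec q}^\dagger]\rangle\le c_L\equiv
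\frac{2}{L^3}\int d\vec r\,\theta^2+\frac{4\langle N\rangle}{L^6}\left(\int d\vec r\,\theta\right)^2=O(L^{-3})\;.
\end{equation}
Moving one factor $\theta$ through $h$ costs at most $N_{P0}/D^2$, because $|\nabla\theta|\le\theta/D$. For $0<s<1$ we have $h\ge(1-s)e_L+s(-\nabla_r^2-W)$, where $e_L$ is the lowest eigenvalue of $h$ in the box. Localizing near to and far from the origin shows that $e_L\ge E_2-o(1)$ when first the barrier and then $L$ become infinite. Using $E_2\le0$, $T\le1$ and Eq.~(\ref{kms}) for each $A_{\vec q}$, the left-hand side is thus at least
\begin{equation}
\label{lhs}
\left[E_2-2\mu-\frac1{D^2}-sW-o(1)\right]N_{P0}
+\sum_{\vec q}\left[sq^2n_{\vec q}-n_{\vec q}\ln\left(1+\frac{c_L}{n_{\vec q}}\right)\right]\;.
\end{equation}

Each term of the sum is at least $-c_L$. It is also at least $-27c_L/(sq^2)^3$, as follows from $\ln(1+x)\le4x^{1/4}$ and $4x^{3/4}y^{1/4}\le3x+y$. Since $c_L=O(L^{-3})$, the sum is bounded below independently of $L$. We now compare Eqs.~(\ref{rhs}) and (\ref{lhs}), divide by $L^3$, and let $L\to\infty$ and then $s\to0$. Because $N_P/L^3$ is bounded, $N/L^3$ may be replaced by $n$ in Eq.~(\ref{rhs}). We conclude that
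\begin{equation}
\label{pair}
\frac{n_{P0}}{n_P}\le\frac{4Qn}{(E_2-2\mu-D^{-2})^2}
\end{equation}
whenever $E_2-2\mu>D^{-2}$.

\section{STABLE AND METASTABLE GASEOUS PHASES}
\label{gas}

Equations (\ref{atom}) and (\ref{pair}) are useful if $\mu$ stays a finite distance below $E_2/2\le0$. This fails for a cold repulsive gas. We now show that it holds for $a<0$.

\subsection{Binding energy}
\label{binding}

The relevant quantity is the lowest energy per atom, $\mu_*=\inf_NE_N/N$, which is finite by Eq.~(\ref{W}). We need the inequality
\begin{equation}
\label{gap}
\mu_*<E_2/2\le0\;.
\end{equation}
It follows from two known variational arguments.

Suppose first that there is no two-body bound state, so that $E_2=0$. By the variational principle for the scattering length, $a<0$ implies that there is a bounded radial function $f\ge0$, equal to $0$ in the core and to $1$ at large distances, with $\int d\vec r\,(|\nabla f|^2+Vf^2)<0$. Take
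$\Psi=f(\min_{i<j}r_{ij})\prod_iR^{-3/2}g_0(\vec x_i/R)$
with $g_0$ smooth, normalized and of compact support. Seiringer \cite{seiringer} shows, for any integrable potential and large $R$, that
\begin{equation}
\langle\Psi|H|\Psi\rangle\le-c\,\frac{N(N-1)}{R^3}+C\left(\frac{N}{R^2}+\frac{N^4}{R^6}\right)\;.
\end{equation}
This applies here, because $\Psi$ vanishes when two cores overlap and $V$ may be set to zero there. The right-hand side is negative for $R\ll N\ll R^{3/2}$, which proves Eq.~(\ref{gap}).

If $E_2<0$, then $\mu_*<0$ is obvious. For a single well we have in addition $E_3\le3E_2$, an inequality for which Bruch and Sawada \cite{bruch} first gave sufficient conditions. We derive it under our assumption. Let $f$ be the two-body ground state, $g=f^2$ and $u(r)=rg(r)$. For $\Psi=f(r_{12})f(r_{13})f(r_{23})$ only the cross terms of the kinetic energy remain,
\begin{equation}
\langle\Psi|H-3E_2|\Psi\rangle=-\frac34\int d\vec x\,d\vec y\;\nabla g(\vec x)\cdot\nabla g(\vec y)\,g(\vec x-\vec y)
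=\frac34\int d\vec r\,g\,\nabla^2(g*g)\;.
\end{equation}
For radial functions $r(g*g)(r)=2\pi\int_0^\infty ds\,u(s)\int_{|r-s|}^{r+s}dt\,u(t)$. In terms of the autocorrelation $J(t)=\int_0^\infty ds\,u(s)u(s+t)$, one partial integration gives
\begin{equation}
\label{bs}
\langle\Psi|H-3E_2|\Psi\rangle
=6\pi^2\int_0^\infty\!\!\int_0^\infty dr\,ds\,u(r)u(s)\left[u'(r+s)-u'(|r-s|)\right]
=18\pi^2\int_0^\infty dt\,u(t)J'(t)\;.
\end{equation}

The function $y=\sqrt u$ obeys $d^2y/d(\ln r)^2=r^2[V+1/(4r^2)-E_2]y$. For a single well it is successively convex, concave and convex in $\ln r$. It vanishes at the core and at infinity, so it first rises and then falls. The sets on which $u$ exceeds a given value are therefore nested intervals. The overlap of two nested intervals cannot grow as one of them is shifted, and integrating over both values gives $J'(t)\le0$ for $t>0$. Hence Eq.~(\ref{bs}) is not positive, and $\mu_*\le E_3/3\le E_2<E_2/2$.

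\subsection{Equation of state}
\label{eos}

We first record two general estimates. In this subsection and the next, $n=\langle N\rangle/L^3$ may refer to the finite box.

The first is the Gibbs variational principle for the ideal Bose gas. Any state confined to a region of volume $v$, with entropy $S$, kinetic energy $K$ and mean atom number $\bar N$, obeys
\begin{equation}
\label{ideal}
S-\tau K+\bar N\ln\zeta\le-{\rm Tr}\ln\left(1-\zeta e^{\tau\nabla^2/2}\right)\le C\zeta v
\end{equation}
for $\tau\ge1$ and $0<\zeta\le1/2$. With $\tau=1$ and $\zeta=n/4$ this gives, for the equilibrium state,
\begin{equation}
\label{entropy}
S\le K+\langle N\rangle\ln(C/n)\;.
\end{equation}

The second describes the removal of all atoms from a set $\Omega$. Let $\Omega^+$ be the set of points at distance less than $1$ from $\Omega$, and let $\alpha(\vec x)=\frac\pi2\min[1,{\rm dist}(\vec x,\Omega)]$. The one-particle isometry $f\mapsto(f\sin\alpha,f\cos\alpha)$ maps $\rho$ to a state on a product of two Fock spaces \cite{lewin}. The reduced state $\rho'$ on the first factor has no atoms in $\Omega$, and the reduced state $\rho''$ on the second is confined to $\Omega^+$. Their density matrices are those of $\rho$, multiplied by $\sin\alpha$ or $\cos\alpha$ in each argument, so both respect the hard core. Since $\rho$ has uniform density, $\bar N''\le n|\Omega^+|$ and $K'+K''\le K+\pi^2n|\Omega^+|/8$. By Eq.~(\ref{W}) the potential energies of $\rho'$ and $\rho$ differ by at most $Wn|\Omega^+|$. Together with subadditivity of the entropy we have
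\begin{equation}
\label{remove}
\langle H\rangle'+K''\le\langle H\rangle+Cn|\Omega^+|\;,\qquad S\le S'+S''\;.
\end{equation}

To bound the chemical potential from above, fix $\mu_1$ with $\mu_*<\mu_1<0$. There is a wave function of finitely many atoms, with compact support, for which $\langle H-\mu_1N\rangle<0$. We place copies of it on a cubic lattice, so sparse that by Eq.~(\ref{W}) their mutual interaction cancels at most half of this energy. It follows that $p(\mu_1,T)\ge p_1>0$ for all $T$. On the other hand,
\begin{equation}
\label{thermo}
T\ln Z=TS-\langle H\rangle+\mu\langle N\rangle
\end{equation}
and $\langle H\rangle\ge K-W\langle N\rangle$, so Eq.~(\ref{entropy}) gives $p_1\le n\ln(C/n)$ at $\mu=\mu_1$. The density there is thus at least some $n_1>0$ that does not depend on $T$. Since $n$ increases with $\mu$,
\begin{equation}
\label{upper}
\mu<\mu_1\qquad\mbox{whenever}\quad n<n_1\;.
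\end{equation}

This proves Eq.~(\ref{main1}). For the first inequality we insert Eq.~(\ref{upper}) in Eq.~(\ref{atom}), which only requires $\mu_*<0$. For the second we use Eq.~(\ref{gap}) to choose $\mu_1$ with $\Delta\equiv E_2-2\mu_1>0$, and take $D^2\ge2/\Delta$ in Eq.~(\ref{pair}). Both inequalities then hold with
\begin{equation}
n_*=\min\left(n_1,\frac{\Delta^2}{16Q}\right)\;,
\end{equation}
because for $n\ge n_1$ they are trivial.

For a lower bound on $\mu\le0$ we use $Z\ge1$ in Eq.~(\ref{thermo}), which gives $\langle H\rangle\le TS+\mu\langle N\rangle$. In particular $K\le S/2+W\langle N\rangle$, and Eq.~(\ref{entropy}) becomes $S\le2\langle N\rangle\ln(C/n)$. Next we apply Eq.~(\ref{remove}) with $\Omega$ the faces of the cube and regard $\rho'$ as a state in free space. This changes the interaction energy of an atom at distance $d$ from the faces by at most $2W/\max(1,d)^3$, and the total energy by at most $CnL^2$. Therefore $\langle H\rangle\ge(\mu_*-C/L)\langle N\rangle$, and in the thermodynamic limit
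\begin{equation}
\label{lower}
\mu\ge\mu_*-2T\ln(C/n)\;.
\end{equation}

Equations (\ref{upper}) and (\ref{lower}) show that $\mu\to\mu_*$ whenever $n\to0$ and $T\ln n\to0$. This includes the limit of fixed degeneracy parameter $n\Lambda^3$, where $\Lambda=\sqrt{2\pi/T}$ is the thermal de Broglie wavelength. The ladder approximation gives $\mu\to0$ in that limit.

\subsection{Decay of correlations}
\label{decay}

We turn to Eq.~(\ref{main2}). Suppose that $n\le\nu\le1$ at the fugacity $z'\le1$, and let $B=\beta+\ln(1/\nu)$. Instead of expanding in the fugacity, we compare the gas at $z$ with the gas at $z'$, in the spirit of the sprinkling arguments of percolation theory.

Let $Z^\Omega$ be the partition function with an infinite barrier on the open set $\Omega$. We use $\rho'$ as a trial state, together with $\bar N'\le\langle N\rangle$ and $\ln z'\le0$. Equation (\ref{remove}) gives
$\ln Z^\Omega\ge\ln Z-(S''-\beta K'')-C\beta\nu|\Omega^+|$.
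Applying Eq.~(\ref{ideal}) to $\rho''$ with $\tau=\beta$ and $\zeta=\nu/2$, we obtain
\begin{equation}
\label{void}
\frac{Z^\Omega(z')}{Z(z')}\ge e^{-CB\nu|\Omega^+|}\;,
\end{equation}
whatever the shape of $\Omega$.

We now use Ginibre's representation \cite{ginibre} of
$\rho_k=\langle\psi^\dagger(\vec y_1)\cdots\psi^\dagger(\vec y_k)\psi(\vec x_k)\cdots\psi(\vec x_1)\rangle$.
Let $dP^t_{\vec x\vec y}$ be the Wiener measure for paths from $\vec x$ to $\vec y$ of duration $t$, normalized to the heat kernel. Then $Z\rho_k$ is a sum over permutations $\pi$ and over families of paths. There are $k$ open paths, from $\vec x_i$ to $\vec y_{\pi(i)}$, each with the measure $\sum_{j\ge1}z^jdP^{j\beta}$. In addition there is an unordered family of loops, each with the measure $\sum_{j\ge1}(z^j/j)\int d\vec x\,dP^{j\beta}_{\vec x\vec x}$. A path of duration $j\beta$ represents $j$ atoms. The integrand is $e^{-U}$, where $U$ is the interaction energy of all atoms integrated over imaginary time. The loops alone give $Z$.

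For a path $\omega$, let $M(\omega)\ge1$ be the least number of consecutive pieces of diameter at most $1$ into which it can be cut. For $t\ge2$,
\begin{equation}
\label{wiener}
\int dP^t_{\vec x\vec y}\;e^{4M}\le e^{Ct}\;.
\end{equation}
To see this, cut the path into two halves, use $2e^{4M}\le e^{8M_1}+e^{8M_2}$, and integrate out the other half, whose heat kernel is bounded. For the remaining free path, $M_1-1$ is at most the number of successive exits from balls of radius $1/2$. The exit times $\tau$ are independent, so the probability of at least $i$ exits is at most $e^{st}\langle e^{-s\tau}\rangle^i$. It suffices to choose $s$ such that $\langle e^{-s\tau}\rangle\le e^{-9}$.

Put $\ell=(B\nu)^{-1/6}\ge1$. We call two paths linked if they pass through points less than $\ell$ apart, not necessarily at equal times. Let $\Gamma$ consist of the open paths and of all loops connected to them by a chain of links. We denote its number of atoms by $N_\Gamma$ and the sum of $M$ over its paths by $M_\Gamma$. Clearly
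\begin{equation}
M_\Gamma\ge d\equiv\min_\pi\sum_i|\vec x_i-\vec y_{\pi(i)}|\;.
\end{equation}
Summing over the other loops first, we write $\rho_k(z)=\int dw_z(\Gamma)R_z(\Gamma)$. Here $dw_z\propto z^{N_\Gamma}$ contains the path measures and the internal interaction of $\Gamma$, and $R_z$ contains everything else, including $1/Z$.

The other loops are exactly those that avoid the $\ell$-neighborhood $\Omega$ of $\Gamma$, for which $|\Omega^+|\le C\ell^3M_\Gamma$. By Eq.~(\ref{W}), their interaction with $\Gamma$ contributes at most $\eta N_\Gamma$ to $|U|$, with $\eta=\beta W/\ell^3$. Since $Z^\Omega\le Z$, and by Eq.~(\ref{void}),
\begin{equation}
\label{R}
R_z(\Gamma)\le e^{\eta N_\Gamma}\;,\qquad
R_{z'}(\Gamma)\ge e^{-\eta N_\Gamma-\epsilon M_\Gamma}\;,\qquad
\epsilon=CB\nu\ell^3=\frac{C}{\ell^3}\;.
\end{equation}
We take $B\nu$ so small that $\epsilon\le1$. By Eq.~(\ref{wiener}) we can choose $\kappa=CB$ such that
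\begin{equation}
\label{kappa}
\sum_{j\ge1}e^{-(\kappa-2\beta W)j}\int dP^{j\beta}_{\vec x\vec y}\;e^{4M}\le\nu
\end{equation}
for all $\vec x$ and $\vec y$. Finally we take
\begin{equation}
\label{delta}
z\le z'e^{-\delta}\;,\qquad\delta=2\epsilon\kappa+2\eta\le C\sqrt{B^3\nu}\;.
\end{equation}

If $M_\Gamma\le\kappa N_\Gamma$, Eq.~(\ref{R}) gives
\begin{equation}
\label{regular}
dw_zR_z\le e^{-(\delta-2\eta)N_\Gamma+\epsilon M_\Gamma}\,dw_{z'}R_{z'}\le e^{-\epsilon d}\,dw_{z'}R_{z'}\;.
\end{equation}
All weights are nonnegative, so these families contribute at most $e^{-\epsilon d}\rho_k(z')$.

If $M_\Gamma>\kappa N_\Gamma$, we insert the factor $e^{-d+2M_\Gamma-\kappa N_\Gamma}\ge1$. The internal interaction of $\Gamma$ and the factor $R_z$ each contribute at most $e^{\beta WN_\Gamma}$. Apart from $e^{-d}$, every path then carries at most the independent weight
$dm=\sum_je^{-(\kappa-2\beta W)j+2M}dP^{j\beta}$,
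which for a loop is also integrated over its starting point. Every $\Gamma$ contains a spanning forest rooted at the open paths, so we can use the usual tree estimate \cite{pu,kp}. Let $X_i(\omega)$ be the total weight of the trees of loops with at most $i$ generations attached to $\omega$. Then
\begin{equation}
X_0=1\;,\qquad X_{i+1}(\omega)=\exp\int_{\omega'\ {\rm linked\ to}\ \omega}dm(\omega')\,X_i(\omega')\;.
\end{equation}
The translations of $\omega'$ that link it to $\omega$ fill a volume of at most $C\ell^3M(\omega)M(\omega')$. If $X_i\le e^M$, Eq.~(\ref{kappa}) therefore gives $X_{i+1}\le e^{C\ell^3\nu M}\le e^M$, because $\ell^3\nu\le\sqrt{B\nu}$ is small. By induction the loops attached to an open path contribute at most $e^M$. Each open path then contributes at most $\nu$, again by Eq.~(\ref{kappa}).

Adding the two cases, we arrive at
\begin{equation}
\label{final}
0\le\rho_k(z)\le e^{-\epsilon d}\left[\rho_k(z')+k!\,\nu^k\right]
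\end{equation}
for all $k$, uniformly in $L$. By the Schwarz inequality and the hard core, the average of $\rho_k(z')$ over unit cubes around its arguments is bounded by a constant that depends only on $k$. Hence there is no off-diagonal long-range order \cite{yang} for any $k$. For $k=1$ we have simply $\rho_1\le2\nu e^{-\epsilon|\vec x-\vec y|}$. This proves the statement accompanying Eq.~(\ref{main2}).

Two consequences follow. If the gas has a first-order transition at $z_c\le1$ with a sufficiently small vapor density $n_v$, we may take $\nu=2n_v$ and let $z'$ approach $z_c$. The vapor is then normal for all $z<z_ce^{-\delta}$, and $\delta$ is exponentially small in $1/T$ whenever $n_v$ is.

Without assuming a transition, Eq.~(\ref{lower}) gives $n\le CT^4$ at $\mu=\mu_*-8T\ln(1/T)$, so that $\delta\to0$ as $T\to0$. At low temperature the gas is thus normal for all
\begin{equation}
\mu\le\mu_*-9T\ln(1/T)\;.
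\end{equation}
The classical binding energy of Refs.~\cite{ginibre,pu} is here replaced by the exact quantum one. By Eq.~(\ref{upper}), the density does not tend to zero with $T$ at any fixed $\mu>\mu_*$.

\subsection{Metastable states}
\label{meta}

A supersaturated vapor is conventionally described by an ensemble in which the dense phase is forbidden \cite{penrose}. We forbid any group of more than $N_c$ atoms connected by distances below some $r_0$. This constraint is the limit of a nonnegative potential that cannot increase when an atom is removed. It therefore adds a nonpositive kernel to the commutators of Sec.~\ref{order} and is dropped with the other repulsive terms. It is also respected by $\rho'$, and for $\ell\ge r_0$ it does not couple $\Gamma$ to the other loops. Finally, it allows the trial state of Sec.~\ref{eos} as soon as $N_c$ is at least the size of the cluster found in Sec.~\ref{binding}. For a single well with a bound state, $N_c\ge3$ suffices. Equations (\ref{main1}) and (\ref{main2}) thus hold in all these ensembles, with constants that may depend on $r_0$ but not on $N_c$. In Eq.~(\ref{main2}) the fugacity $z'$ may now lie beyond saturation.

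This leaves the degenerate gas in which no clusters have formed at all. For $|a|\ll\Lambda$ its long-wavelength fluctuations are usually described by the zero Matsubara mode alone \cite{baym}. We take this classical field theory as our starting point and make no further approximation. On a periodic lattice with ${\cal N}$ sites its action is
\begin{equation}
S[\phi^*,\phi]=\sum_x\left[\phi_x^*(-\nabla^2+m_0^2)\phi_x-\frac\lambda2|\phi_x|^4\right]\;,\qquad\lambda>0\;.
\end{equation}
We write $e^{\lambda|\phi_x|^4/2}\propto\int d\sigma_x\,e^{-\sigma_x^2/2\lambda+\sigma_x|\phi_x|^2}$. The integral over $\phi$ diverges unless $-\nabla^2+m_0^2-\sigma$ is positive definite, which is how the collapse appears in this theory. We define a metastable ensemble by inserting any nonnegative, translation-invariant weight for $\sigma$ with compact support inside this domain.

At fixed $\sigma$ the field is Gaussian with covariance
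$G=\int_0^\infty dt\,e^{-t(-\nabla^2+m_0^2-\sigma)}$,
a real symmetric matrix with nonnegative elements. The remaining average over $\sigma$, denoted by a bar, has a positive weight. We can therefore argue as Weingarten \cite{weingarten} did for quantum chromodynamics. Wick's theorem gives
\begin{equation}
\label{wick}
\langle\phi_x^{*k}\phi_y^k\rangle=k!\,\overline{G_{xy}^k}\;,\qquad
\langle|\phi_x|^2|\phi_y|^2\rangle=\overline{G_{xx}G_{yy}}+\overline{G_{xy}^2}\;.
\end{equation}
Let $\chi_n={\rm Var}(\sum_x|\phi_x|^2)/{\cal N}$, which is proportional to $\partial n/\partial\mu$, and let $\chi_P=\frac12\sum_y\langle\phi_0^{*2}\phi_y^2\rangle$ be the pair susceptibility. Equation (\ref{wick}) implies
\begin{equation}
\label{sus}
\chi_n=\chi_P+\frac{{\rm Var}({\rm Tr}\,G)}{\cal N}\ \ge\ \chi_P\ \ge\ \sum_y\langle\phi_0^*\phi_y\rangle^2\;.
\end{equation}
Neither kind of long-range order is thus possible while the compressibility is finite. This extends the comparison of the two instabilities in Refs.~\cite{stoof,mueller} to all orders in $\lambda$.

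Moreover, $G_{xy}\ge0$ implies $(\overline{G_{xy}^2})^2\le\overline{G_{xy}}\;\overline{G_{xy}^3}$, and therefore
\begin{equation}
\label{holder}
\langle\phi_x^{*2}\phi_y^2\rangle^2\le\frac23\,\langle|\phi_0|^6\rangle\,\langle\phi_x^*\phi_y\rangle\;.
\end{equation}
As long as the local moment $\langle|\phi_0|^6\rangle$ stays bounded, long-range order of pairs implies long-range order of atoms. In these ensembles a separate Evans-Rashid phase does not exist.

\section{CONCLUSIONS AND DISCUSSION}
\label{concl}

In the condensed phase of the ladder approximation both fractions in Eq.~(\ref{main1}) are of order one. Between its two transitions the condensed fraction of pairs is of order $(a/\Lambda)^2\sim(n|a|^3)^{2/3}$. Either value exceeds $n/n_*$ at low density, so neither phase is an equilibrium state of the dilute gas, nor of the supersaturated vapors of Sec.~\ref{meta}. The reason is that some cluster of three or more atoms has a lower energy per atom than both free atoms and pairs. When the potential has a bound state we did not use the sign of $a$, so the same argument excludes a dilute equilibrium condensate of diatomic molecules for any single well.

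Equation (\ref{main2}) relates long-range order directly to mechanical stability. If a state of density $n$ with $B^3n\ll1$ has long-range order of any kind, then taking $\nu=2n$ shows that the density must double when the fugacity is raised by the factor $e^\delta\simeq1$, provided $ze^\delta\le1$. Such order can therefore only occur next to a first-order transition or a region of very large compressibility.

Several questions remain open. We have not shown that a first-order transition actually occurs, nor whether the dense phase is liquid or solid. In the window $z_ce^{-\delta}<z<z_c$, and at densities too high for Eq.~(\ref{main2}), we have the bounds of Eq.~(\ref{main1}) but no proof that the order parameters vanish. Equations (\ref{sus}) and (\ref{holder}) are exact only within the classical field theory, whose derivation from the Hamiltonian we have assumed. Finally, the condensates seen in traps \cite{exp} owe their existence to the finite size of the cloud and to the slowness of recombination, and they are not in conflict with our results.

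\begin{thebibliography}{99}
\bibitem{exp} C.C. Bradley, C.A. Sackett, and R.G. Hulet, Phys. Rev. Lett. {\bf 78}, 985 (1997); J.L. Roberts {\it et al.}, Phys. Rev. Lett. {\bf 86}, 4211 (2001).
\bibitem{stoof} H.T.C. Stoof, Phys. Rev. A {\bf 49}, 3824 (1994).
\bibitem{evans} W.A.B. Evans and R.I.M.A. Rashid, J. Low Temp. Phys. {\bf 11}, 93 (1973).
\bibitem{mueller} E.J. Mueller and G. Baym, Phys. Rev. A {\bf 62}, 053605 (2000).
\bibitem{jeon} G.S. Jeon, L. Yin, S.W. Rhee, and D.J. Thouless, arXiv:cond-mat/0110004.
\bibitem{koetsier} A. Koetsier, P. Massignan, R.A. Duine, and H.T.C. Stoof, arXiv:0809.4189.
\bibitem{ueltschi} See, e.g., D. Ueltschi, {\it Feynman cycles in the Bose gas}, arXiv:math-ph/0605002.
\bibitem{repulsive} A.J. Leggett, New J. Phys. {\bf 3}, 23 (2001); R. Seiringer and D. Ueltschi, arXiv:0904.0050; P.T. Nam, T.T. Nguyen, I. Stuhl, and Y. Suhov, arXiv:2611.21916.
\bibitem{openai} OpenAI, {\it A density-uniform condensate bound for dilute Bose gases} and {\it Ground-state condensation in the dilute hard-sphere gas}, preprints (2026), github.com/openai/math.
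\bibitem{ginibre} J. Ginibre, J. Math. Phys. {\bf 6}, 238, 252 and 1432 (1965).
\bibitem{pu} S. Poghosyan and D. Ueltschi, J. Math. Phys. {\bf 50}, 053509 (2009).
\bibitem{seiringer} R. Seiringer, {\it Absence of bound states implies non-negativity of the scattering length}, arXiv:1204.0435. The estimate we use is obtained in the proof of Theorem 1.
\bibitem{fannes} M. Fannes and A. Verbeure, Commun. Math. Phys. {\bf 55}, 125 (1977).
\bibitem{bruch} L.W. Bruch and K. Sawada, Phys. Rev. Lett. {\bf 30}, 25 (1973).
\bibitem{lewin} M. Lewin, J. Funct. Anal. {\bf 260}, 3535 (2011). For classical gases the role of $\inf_NE_N/N$ at low density and temperature was established by S. Jansen, W. K\"onig, and B. Metzger, arXiv:1107.3670, and S. Jansen, arXiv:1109.6568, the former using a decomposition into connected clusters.
\bibitem{kp} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).
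\bibitem{yang} C.N. Yang, Rev. Mod. Phys. {\bf 34}, 694 (1962).
\bibitem{penrose} O. Penrose and J.L. Lebowitz, J. Stat. Phys. {\bf 3}, 211 (1971).
\bibitem{baym} G. Baym, J.-P. Blaizot, M. Holzmann, F. Lalo\"e, and D. Vautherin, Phys. Rev. Lett. {\bf 83}, 1703 (1999).
\bibitem{weingarten} D. Weingarten, Phys. Rev. Lett. {\bf 51}, 1830 (1983).
\end{thebibliography}

\end{document}
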